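\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\curl}{\nabla\wedge}
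\newcommand{\inc}{\mathrm{in}}

\title[Broadband invisibility of isotropic media]{On broadband electromagnetic invisibility of an isotropic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a bounded body made of isotropic, non-singular material can be invisible to an electromagnetic plane wave on a whole band of frequencies. The answer changes at Lipschitz regularity. A non-trivial medium with Lipschitz permittivity and permeability scatters each plane wave at all frequencies outside a discrete set. No condition of sign, smallness or non-trapping is imposed. The same holds for piecewise Lipschitz media, provided that one oblique supporting plane touches the medium away from its edges and corners. In the opposite direction, we give an explicit lossless isotropic medium, supported in a cube, which is exactly invisible to a plane wave at every frequency. Its parameters are H\"older continuous with every exponent below one, and are smooth except on the twelve edges. By nesting such cubes, any homogeneous lossless body can be cloaked from a plane wave at all frequencies. The proofs rest on a sharp bound for the first arrival time of electromagnetic waves in Lipschitz media, a reduction of invisibility to triply orthogonal coordinate systems, and a Ribaucour transformation generated by rapidly winding spirals.
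\end{abstract}

\maketitle

\section{Introduction}

Consider an isotropic electromagnetic (EM) medium in $\R^3$ with electric permittivity $\varepsilon$, magnetic permeability $\mu$ and conductivity $\sigma$. These are real $L^\infty$ functions which do not depend on the frequency. We assume that $\varepsilon$ and $\mu$ have a positive lower bound, that $\sigma\ge0$, and that $\varepsilon-1$, $\mu-1$ and $\sigma$ are compactly supported. We write
\[
n:=\sqrt{\varepsilon\mu},\qquad \Sigma:=\mathrm{supp}(\varepsilon-1)\cup\mathrm{supp}(\mu-1).
\]
The medium is illuminated by a linearly polarized plane wave of frequency $\omega>0$. In suitable Cartesian coordinates $\bx=(x_1,x_2,x_3)$, which are fixed from now on, this wave is
\begin{equation}\label{eq:plane}
\bE^{\inc}=e^{\ii\omega x_3}\be_1,\qquad \bH^{\inc}=e^{\ii\omega x_3}\be_2 .
\end{equation}
The total fields $\bE,\bH\in H_{\mathrm{loc}}(\mathrm{curl};\R^3)$ solve the Maxwell system
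\begin{equation}\label{eq:Maxwell}
\curl\bE-\ii\omega\mu\bH=0,\qquad \curl\bH+(\ii\omega\varepsilon-\sigma)\bE=0\quad\mbox{in }\R^3,
\end{equation}
and the scattered fields $(\bE-\bE^{\inc},\bH-\bH^{\inc})$ obey the Silver--M\"uller radiation condition. By Rellich's theorem \cite{CK}, the far-field pattern is zero exactly when the scattered fields have compact support. An outside observer then cannot detect the medium with this wave.

The cloaks of transformation optics \cite{GKLU,PSS} are invisible to every wave, but they are anisotropic and singular. Liu and Xiao \cite{LX} asked whether regular isotropic materials can produce invisibility, and found an obstruction: a right corner at which the parameters jump scatters a large class of waves, including all plane waves. A smooth isotropic medium cannot be invisible to \emph{all} waves of one frequency \cite{OPS}. In this paper we treat the complementary question, that of \emph{one} plane wave on a band of frequencies.

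We prove that such invisibility is impossible for Lipschitz media (Corollary~\ref{cor:main}), and possible for media which belong to $C^\alpha$ for all $\alpha<1$ (Theorem~\ref{thm:cube}). In the latter class one can cloak any homogeneous lossless body (Theorem~\ref{thm:cloak}). Corners play an unexpected role. A piecewise Lipschitz medium can be invisible on a band only if almost every supporting plane touches it at singular points alone (Theorem~\ref{thm:main}). Our basic invisible medium is a cube whose parameters are smooth except on the edges.

We next describe the closest earlier work. The study of corner scattering began with \cite{BPS} and was carried over to the Maxwell system in \cite{LX,BLX}. Its connection with free boundaries was found in \cite{CV,SS}; see the survey \cite{CV26}. These results need a contrast that does not degenerate at a singular boundary point. The discreteness of non-scattering frequencies is usually deduced from that of the interior transmission eigenvalues, which requires conditions on the contrasts along the whole boundary \cite{CN}. Arguments based on analyticity and causality are reviewed in \cite{MM}. For scalar waves and smooth coefficients, Oksanen, Rakesh and Salo \cite{ORS} showed that one plane wave at all frequencies distinguishes a sound speed from the constant one, and that finitely many do so for a Riemannian metric. Like them, we use the first arrival time. Here, however, there are two unknown leading coefficients and a single vector wave, and the coefficients are too rough for geometrical optics.

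On the constructive side, Diao, Dong, Fei and Liu \cite{DDFL} recently obtained planar polygonal acoustic media that are transparent to finitely many plane waves at one frequency, and found the sharp Sobolev regularity at their vertices. Exact scalar waves in isotropic media of infinite extent were designed in \cite{Phi}, and broadband invisibility with complex parameters of unbounded support was studied in \cite{LoM}. The fact that orthogonal coordinates yield isotropic lenses which guide a wave without distortion is due to Baum \cite{Bau}. Our contribution at this point is to show that an invisible piecewise Lipschitz medium must be of Baum's type, and to decide at which regularity such coordinates can be Cartesian outside a compact set.

The results are stated in Section~\ref{sec:results}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, along the following lines. Invisibility on a band extends to complex frequencies and to plane pulses. The first arrival time of a pulse has gradient at most $n$. This bound and one energy identity force the wave to travel without distortion, along a triply orthogonal coordinate system. Such a system obeys a hyperbolic uniqueness theorem near a regular supporting point. The bound on the arrival time is stated in Theorem~\ref{thm:arrival} and proved in Section~\ref{sec:arrival}. The invisible media are constructed in Section~\ref{sec:construction}, and Section~\ref{sec:multipole} treats a different incident wave.

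\section{Broadband scattering from an isotropic medium}\label{sec:results}

\subsection{Non-scattering frequencies and regular points}

\begin{defn}
A number $\omega>0$ is a \emph{non-scattering frequency} if \eqref{eq:Maxwell} has a solution that equals \eqref{eq:plane} outside a compact set. The set of these frequencies is denoted by $\mathscr N$. The medium is \emph{invisible at all frequencies} if $\mathscr N=(0,\infty)$.
\end{defn}

By the energy identity and Rellich's theorem, any two solutions of the scattering problem have the same far-field pattern. Thus $\omega\in\mathscr N$ means that the far-field pattern vanishes, whatever the regularity of the medium.

\begin{defn}\label{defn:regular}
A point of $\R^3$ is \emph{regular} if it has a neighborhood $\mathcal O$ such that either
\begin{enumerate}
\item[(I)] $\varepsilon$ and $\mu$ are Lipschitz in $\mathcal O$; or
\item[(II)] a $C^2$ surface $\Gamma\subset\Sigma$ through the point divides $\mathcal O$ into two parts $\mathcal O^\pm$, and $\varepsilon$ and $\mu$ are Lipschitz in each part.
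\end{enumerate}
The other points are \emph{singular}; they form a closed set. The medium is \emph{piecewise Lipschitz} if this set has zero two-dimensional Hausdorff measure.
\end{defn}

For example, the singular points of a homogeneous polyhedron are the points of its edges. No regularity is required of $\sigma$. We call a vector $\bnu\in\R^3$ \emph{oblique} if $\nu_1\nu_2\nu_3\ne0$.

\subsection{Statement of the main results}

\begin{thm}\label{thm:main}
Let the medium be piecewise Lipschitz. Suppose that there are a regular point $\bx_0\in\Sigma$ and an oblique vector $\bnu$ such that
\[
\Sigma\subset\{\bx;\ \bnu\cdot(\bx-\bx_0)\ge0\}.
\]
Then every bounded interval contains only finitely many non-scattering frequencies.
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $\varepsilon$ and $\mu$ are Lipschitz in $\R^3$ or, more generally, that there are no singular points. If $\mathscr N$ has a finite accumulation point, then $\varepsilon=\mu=1$ and $\sigma=0$.
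\end{cor}

The next theorem shows that the regularity assumptions in both statements are sharp. Let $Q:=(-1,1)^3$.

\begin{thm}\label{thm:cube}
For every $\eta\in(0,1)$ there is a medium with $\sigma=0$, $\Sigma=\overline Q$ and $|\varepsilon-1|+|\mu-1|\le\eta$ which is invisible at all frequencies. The functions $\varepsilon$ and $\mu$ are real-analytic in $Q$ and $C^\infty$ in the complement of the twelve closed edges of $Q$. Moreover, for all $\bx,\bx'\in\R^3$ with $0<|\bx-\bx'|\le1/e$,
\begin{equation}\label{eq:modulus}
|\varepsilon(\bx)-\varepsilon(\bx')|+|\mu(\bx)-\mu(\bx')|\le C|\bx-\bx'|\Big(\log\frac1{|\bx-\bx'|}\Big)^{1+\eta}.
\end{equation}
In particular, $\varepsilon,\mu\in C^\alpha(\R^3)$ for every $\alpha<1$.
\end{thm}

\begin{thm}\label{thm:cloak}
Let $D\subset\R^3$ be bounded, let $\varepsilon_1,\mu_1$ be any positive constants, and let $\eta\in(0,1)$. There is a medium with $\sigma=0$ and
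\[
\varepsilon=\varepsilon_1,\qquad \mu=\mu_1\quad\mbox{in }D
\]
which is invisible at all frequencies. Its parameters satisfy \eqref{eq:modulus} and are $C^\infty$ outside finitely many line segments.
\end{thm}

\begin{rem}
The media in Theorems~\ref{thm:cube} and \ref{thm:cloak} leave every pulse $f(t-x_3)(\be_1,\be_2)$ undisturbed outside a cube. Theorem~\ref{thm:cube} is consistent with \cite{LX,BLX}, because the contrasts vanish at the vertices. It is consistent with Theorem~\ref{thm:main}, because an oblique supporting plane meets $\overline Q$ only at a vertex.
\end{rem}

\begin{rem}
In the language of fixed angle inverse scattering, the data of one plane wave single out the homogeneous space among Lipschitz media, and fail to do so among $C^\alpha$ media. We do not decide the cases between the Lipschitz condition and \eqref{eq:modulus}, such as log-Lipschitz parameters. We also make no claim of invisibility for the other polarization or for other axes of incidence.
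\end{rem}

\subsection{The role of the incident wave}

Corollary~\ref{cor:main} cannot follow from a discreteness theorem for transmission eigenvalues, since it fails for other incident fields. Let $j_l$ be the spherical Bessel function, let $Y_l$ be a spherical harmonic of degree $l\ge1$, and put $\mathbf T(\hat\bx):=\hat\bx\wedge\nabla_{\mathrm S}Y_l(\hat\bx)$, where $\hat\bx=\bx/|\bx|$.

\begin{prop}\label{prop:multipole}
For each $l\ge1$ there is a non-trivial radial $C^\infty$ medium with $\sigma=0$ which does not scatter the wave $\bE^{\inc}=j_l(\omega|\bx|)\mathbf T(\hat\bx)$, $\bH^{\inc}=(\ii\omega)^{-1}\curl\bE^{\inc}$, at any frequency.
\end{prop}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

\subsection{Auxiliary results}

Let $B_r:=\{|\bx|<r\}$, and fix $R$ with $\Sigma\cup\mathrm{supp}\,\sigma\subset B_{R-1}$. If $\omega\in\mathscr N$, the scattered fields vanish for $|\bx|>R-1$ by analyticity.

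\begin{lem}\label{lem:sigma}
If $\omega\in\mathscr N$ and $(\bE,\bH)$ is the corresponding solution, then $\sigma\bE=0$. Hence $\omega$ is also a non-scattering frequency of the medium $(\varepsilon,\mu,0)$.
\end{lem}

\begin{proof}
Integrate $\Re\,\nabla\cdot(\bE\wedge\overline\bH)=-\sigma|\bE|^2$ over $B_R$, and note that $\bE\wedge\overline\bH=\be_3$ near $\partial B_R$.
\end{proof}

We shall also use the time-dependent system
\begin{equation}\label{eq:time}
\varepsilon\,\partial_t\bE=\curl\bH,\qquad \mu\,\partial_t\bH=-\curl\bE .
\end{equation}

\begin{lem}\label{lem:continue}
Suppose that $\sigma=0$ and that $\mathscr N$ has a finite accumulation point.
\begin{enumerate}
\item[(a)] There are real fields $\bE,\bH\in H_{\mathrm{loc}}(\mathrm{curl};\R^3)$ with
\begin{equation}\label{eq:imag}
\curl\bE=-\mu\bH,\qquad\curl\bH=\varepsilon\bE,
\end{equation}
such that $(\bE,\bH)=e^{-x_3}(\be_1,\be_2)$ for $|\bx|>R-1$.
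\item[(b)] Let $f\in C_c^\infty(\R)$ be real, with $\min\mathrm{supp}f=0$. Then \eqref{eq:time} has a real solution $\bU\in C^\infty(\R;H(\mathrm{curl};B_R)^2)$ which vanishes for $t<-R$ and equals $f(t-x_3)(\be_1,\be_2)$ for $R-1<|\bx|<R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M:=\mathrm{diag}(\varepsilon\mathbf I_3,\mu\mathbf I_3)$. The operator
\[
\mathscr A(\bE,\bH):=(\ii\varepsilon^{-1}\curl\bH,\,-\ii\mu^{-1}\curl\bE)
\]
with domain $H_0(\mathrm{curl};B_R)\times H(\mathrm{curl};B_R)$ is self-adjoint in $L^2(B_R)^6$ with the weight $M$. By Weber's compactness theorem \cite{Web}, it has compact resolvent on the orthogonal complement of its kernel. Its spectrum is therefore a discrete subset of $\R$. Consequently
\[
\mathbf W_\omega:=\omega(\mathscr A-\omega)^{-1}(\mathbf I_6-M^{-1})\,e^{\ii\omega x_3}(\be_1,\be_2)
\]
is meromorphic in $\omega\in\C$, with real poles only. If $\omega\in\mathscr N$ is not in the spectrum, then $\mathbf W_\omega$ is the scattered field, so it vanishes in the shell $R-1<|\bx|<R$. By the identity theorem, $\mathbf W_\omega$ vanishes in the shell for every $\omega\notin\R$. Extending $\mathbf W_{\ii}$ by zero, adding the incident wave and taking real parts gives (a).

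For (b), let $\bU^{\inc}:=f(t-x_3)(\be_1,\be_2)$ and
\[
\bU^{\mathrm{sc}}(t):=-\int_0^\infty e^{-\ii s\mathscr A}(\mathbf I_6-M^{-1})\,\partial_t\bU^{\inc}(t-s)\,ds .
\]
The source is smooth and compactly supported in time. Hence $\bU^{\mathrm{sc}}$ is bounded and smooth in $t$ with values in the domain of $\mathscr A$, and it vanishes for $t<-R$. The sum $\bU^{\inc}+\bU^{\mathrm{sc}}$ is a real solution of \eqref{eq:time}. For $\Im\omega>0$,
\[
\int_\R e^{\ii\omega t}\bU^{\mathrm{sc}}(t)\,dt=\Big(\int_\R e^{\ii\omega t}f(t)\,dt\Big)\mathbf W_\omega .
\]
Since the Laplace transform is injective, $\bU^{\mathrm{sc}}$ vanishes in the shell.
\end{proof}

The \emph{first arrival time} of a field $\bU(t,\bx)$, truncated at $t_1$, is
\begin{equation}\label{eq:T}
T(\bx):=\inf\big(\{t<t_1;\ (t,\bx)\in\mathrm{supp}\,\bU\}\cup\{t_1\}\big).
\end{equation}
The following theorem is the main analytic ingredient. It says that polarization and interference cannot delay the first signal. Its proof is given in Section~\ref{sec:arrival}.

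\begin{thm}\label{thm:arrival}
Let $\varepsilon$ and $\mu$ be Lipschitz, with a positive lower bound, in an open ball $B$. Let $\bU\in C^\infty((-\infty,t_1);H(\mathrm{curl};B)^2)$ be a real solution of \eqref{eq:time} which vanishes for all sufficiently negative $t$. Then $T$ is Lipschitz in $B$, and $|\nabla T|\le n$ almost everywhere.
\end{thm}

The geometric ingredient is a uniqueness property of triply orthogonal systems. The differential identities in its proof are classical \cite{Dar}.

\begin{lem}\label{lem:rigid}
Let $\bu=(u_1,u_2,u_3)$ be of class $W^{2,4}$ near $\mathbf 0\in\R^3$, with $\nabla u_i\cdot\nabla u_j=0$ for $i\ne j$. Suppose that $\bu(\bx)=\bx$ when $\bnu\cdot\bx<0$, where $\bnu$ is oblique. Then $\bu(\bx)=\bx$ near $\mathbf 0$.
\end{lem}

\begin{proof}
After conjugating $\bu$ by coordinate reflections, we may assume that all $\nu_j>0$. Since $\bu\in C^1$ and $D\bu(\mathbf 0)=\mathbf I_3$, there is a local inverse $\bF\in C^1\cap W^{2,4}$. The columns of $D\bF$ are mutually orthogonal. We work in the box
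\[
\Pi:=\prod_{j=1}^3[-2\delta/\nu_j,\ \delta/\nu_j]
\]
with $\delta$ small. On each face $y_j=-2\delta/\nu_j$ one has $\bnu\cdot\by\le0$, and so $\bF(\by)=\by$ and $D\bF=\mathbf I_3$ there.

For distinct $i,j,k$ put $N_k:=\partial_i\partial_j\bF\cdot\partial_k\bF$. Applying $\partial_k$ to $\partial_i\bF\cdot\partial_j\bF=0$ gives $N_i+N_j=0$. Hence $N_1=N_2=N_3=0$. In particular, $\partial_1\partial_2\bF$ lies in the span of $\bm\tau_1$ and $\bm\tau_2$, where $\bm\tau_j:=\partial_j\bF/|\partial_j\bF|$. It follows that $\partial_2\bm\tau_1=\beta_1\bm\tau_2$ and $\partial_1\bm\tau_2=\beta_2\bm\tau_1$, with $\beta_1,\beta_2\in L^4(\Pi)$. The continuous functions $X:=\bm\tau_1\cdot\be_3$ and $Y:=\bm\tau_2\cdot\be_3$ thus satisfy
\begin{equation}\label{eq:Goursat}
\partial_2X=\beta_1Y,\qquad\partial_1Y=\beta_2X .
\end{equation}

On almost every section $y_3=\mathrm{const}$ of $\Pi$, \eqref{eq:Goursat} holds with $\beta_1,\beta_2\in L^2$. Divide such a section into a grid of rectangles, on each of which $\|\beta_1\|_{L^2},\|\beta_2\|_{L^2}\le1/2$. Take a rectangle such that $X=0$ on its lower side and $Y=0$ on its left side. Within it, set $X^*(y_1):=\max_{y_2}|X|$ and $Y^*(y_2):=\max_{y_1}|Y|$. Integrating \eqref{eq:Goursat} and using the Cauchy--Schwarz inequality, we find
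\[
\|X^*\|_{L^2}\le\tfrac12\|Y^*\|_{L^2},\qquad \|Y^*\|_{L^2}\le\tfrac12\|X^*\|_{L^2}.
\]
So $X=Y=0$ in this rectangle. By induction from the lower left corner, $X=Y=0$ on the section, and by continuity in all of $\Pi$.

Therefore $\partial_1F_3=0$ in $\Pi$, and the values on the face $y_1=-2\delta/\nu_1$ give $F_3=y_3$. The other two components are treated in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume to the contrary that $\mathscr N$ has a finite accumulation point. By Lemma~\ref{lem:sigma} we may take $\sigma=0$, and by a translation we may take $\bx_0=\mathbf 0$.

\medskip
\noindent\textbf{Part I: A global phase function.}
\medskip

We claim that there is a Lipschitz function $\phi$ on $\R^3$ such that
\begin{equation}\label{eq:phi}
|\nabla\phi|\le n\ \mbox{ a.e.},\qquad \phi=x_3\ \mbox{ for }|\bx|>R-1 .
\end{equation}
Let $\bU$ be given by Lemma~\ref{lem:continue}(b), and define $T$ in $B_R$ by \eqref{eq:T} with $t_1=R$. Then $|T|\le R$, and $T=x_3$ for $|\bx|>R-1$. By Theorem~\ref{thm:arrival}, $T$ is Lipschitz with $|\nabla T|\le n$ near each point of type (I).

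Since $n$ is bounded, $T$ has one-sided limits $T^\pm$ on each surface $\Gamma$ as in (II). Suppose that $T^-(\by)<t_2<T^+(\by)$ at some $\by\in\Gamma$. In a small ball $B$ around $\by$, the field $\bU$ vanishes on $(-\infty,t_2)\times(B\cap\mathcal O^+)$. It therefore still solves \eqref{eq:time} in $(-\infty,t_2)\times B$ when $\varepsilon$ and $\mu$ are replaced by positive Lipschitz extensions of their restrictions to $\mathcal O^-$. By Theorem~\ref{thm:arrival}, $\min\{T,t_2\}$ is continuous in $B$, which is a contradiction. The roles of the two sides can be exchanged, so $T^+=T^-$.

Thus $T$ agrees almost everywhere with a function that is locally Lipschitz on the set of regular points. Almost every line parallel to a coordinate axis misses the singular set, because the projections of that set have zero area. Hence $T\in W^{1,\infty}(B_R)$. Its continuous representative, extended by $x_3$, satisfies \eqref{eq:phi}.

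\medskip
\noindent\textbf{Part II: Reduction to orthogonal coordinates.}
\medskip

Take $(\bE,\bH)$ from Lemma~\ref{lem:continue}(a), and put $\ba:=e^\phi\bE$, $\bb:=e^\phi\bH$. Then $(\ba,\bb)=(\be_1,\be_2)$ for $|\bx|>R-1$, and \eqref{eq:imag} becomes
\begin{equation}\label{eq:ab}
\curl\ba=\nabla\phi\wedge\ba-\mu\bb,\qquad \curl\bb=\nabla\phi\wedge\bb+\varepsilon\ba .
\end{equation}
Consequently
\[
I:=-\nabla\cdot(\ba\wedge\bb)=\varepsilon|\ba|^2+\mu|\bb|^2-2\nabla\phi\cdot(\ba\wedge\bb).
\]
Since $\ba\wedge\bb=\be_3$ near $\partial B_R$, we have $\int_{B_R}I=0$. On the other hand, \eqref{eq:ab} gives
\begin{align*}
\mu I&=|\curl\ba|^2+\big(n^2|\ba|^2-|\nabla\phi\wedge\ba|^2\big),\\
\varepsilon I&=|\curl\bb|^2+\big(n^2|\bb|^2-|\nabla\phi\wedge\bb|^2\big).
\end{align*}
Both brackets are nonnegative by \eqref{eq:phi}. Hence $I=0$ and $\curl\ba=\curl\bb=0$.

Write $\ba=\nabla u_1$, $\bb=\nabla u_2$ and $\phi=u_3$, with the constants chosen so that $\bu(\bx)=\bx$ for $|\bx|>R-1$. Then \eqref{eq:ab} reads
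\begin{equation}\label{eq:orth}
\nabla u_3\wedge\nabla u_1=\mu\nabla u_2,\qquad \nabla u_2\wedge\nabla u_3=\varepsilon\nabla u_1 .
\end{equation}
The three gradients are therefore mutually orthogonal, and $\det D\bu=\mu|\nabla u_2|^2\ge0$. Moreover,
\begin{equation}\label{eq:elliptic}
\nabla\cdot(\varepsilon\nabla u_1)=\nabla\cdot(\mu\nabla u_2)=0,\qquad |\nabla u_1|^2\,\nabla u_3=\mu\,\nabla u_1\wedge\nabla u_2 .
\end{equation}
In the half-space $\bnu\cdot\bx<0$ we have $\varepsilon=\mu=1$. There $u_1$ and $u_2$ are harmonic, so $u_1=x_1$ and $u_2=x_2$. By \eqref{eq:elliptic}, also $u_3=x_3$ in this half-space.

\medskip
\noindent\textbf{Part III: Analysis at the supporting point.}
\medskip

Suppose first that $\mathbf 0$ is of type (I). By \eqref{eq:elliptic} and elliptic regularity, $u_1,u_2\in W^{2,4}\subset C^1$ near $\mathbf 0$, and $\nabla u_1(\mathbf 0)=\be_1$. The last identity in \eqref{eq:elliptic} then gives $u_3\in W^{2,4}$ near $\mathbf 0$. By Lemma~\ref{lem:rigid}, $\bu(\bx)=\bx$ near $\mathbf 0$. Now \eqref{eq:orth} yields $\varepsilon=\mu=1$ there, which contradicts $\mathbf 0\in\Sigma$.

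Suppose next that $\mathbf 0$ is of type (II). Since $\Gamma\subset\Sigma$, the unit normal $\mathbf N$ of $\Gamma$ is parallel to $\bnu$ at $\mathbf 0$. Let $\mathcal O^+$ be the side that contains the nearby points with $\bnu\cdot\bx<0$. Solutions of a scalar divergence-form elliptic equation, whose coefficient is Lipschitz on each side of a $C^2$ surface, are $C^1$ up to that surface from each side \cite{LV}. This applies to $u_1$ and $u_2$. The tangential part of $\nabla u_1$ at $\mathbf 0$ is that of $\be_1$, which is not zero. So by \eqref{eq:elliptic} the same regularity holds for $u_3$ near $\mathbf 0$.

We have $D\bu^+(\mathbf 0)=\mathbf I_3$. Since $\bnu$ is oblique, $c_j:=\mathbf N\cdot\nabla u_j^+$ is nonzero on $\Gamma$ near $\mathbf 0$. Write $\mathbf N\cdot\nabla u_j^-=k_jc_j$. The tangential derivatives agree on the two sides, and so for $i\ne j$
\[
0=\nabla u_i^-\cdot\nabla u_j^--\nabla u_i^+\cdot\nabla u_j^+=(k_ik_j-1)c_ic_j .
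\]
Hence $k_1=k_2=k_3=\pm1$. The negative sign would give $\det D\bu^-=-\det D\bu^+<0$, which is excluded. Thus $D\bu$ is continuous across $\Gamma$ near $\mathbf 0$, and by \eqref{eq:orth} so are $\varepsilon$ and $\mu$. Then $\mathbf 0$ is also of type (I), and we have already ruled this out. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\Sigma$ were not empty, we could apply Theorem~\ref{thm:main} at a minimum point of $x_1+x_2+x_3$ on $\Sigma$. Hence $\varepsilon=\mu=1$. For $\omega\in\mathscr N$, Lemma~\ref{lem:sigma} now shows that the scattered field is a compactly supported solution of the homogeneous-space system. So $\bE=\bE^{\inc}$, and $\sigma\bE=0$ gives $\sigma=0$.
\end{proof}

\section{The first arrival time in a Lipschitz medium}\label{sec:arrival}

In this section we prove Theorem~\ref{thm:arrival}. It is a one-sided form of Tataru's unique continuation theorem \cite{Tat}. That theorem was extended to the Maxwell system with smoother parameters in \cite{EINT}; for scalar waves and Lipschitz metrics, see \cite{HL}. With Lipschitz $\varepsilon$, the second-order equation for $\bE$ contains the derivative of a merely bounded coefficient, so we give a direct proof. It uses the transmutation of waves into heat flow \cite{Kan} and a parabolic Carleman estimate.

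\subsection{A parabolic Carleman estimate}

Let $n$ be positive and Lipschitz near $\mathbf 0$. Fix $K>0$ and $\bxi\in\R^3$ with $|\bxi|>n(\mathbf 0)$. For small $\delta>0$ and $0<r\le\delta^2$, set
\begin{gather*}
\ell(\bx):=\delta+\bxi\cdot\bx-K|\bx|^2,\qquad \Psi(s,\bx):=\frac{\ell(\bx)^2}{4s}-\delta^3(s-1)^2,\\
Z:=(1-r,1+r)\times B_r,\qquad P:=e^{\lambda\Psi}(\lambda n^2\partial_s-\Delta)e^{-\lambda\Psi}.
\end{gather*}
Here $\nabla$, $D^2$ and $\Delta$ act in $\bx$, and $\|\cdot\|$ is the norm of $L^2(Z)$. All functions are real.

\begin{lem}\label{lem:Carleman}
There is $\delta>0$, depending only on $n$, $\bxi$ and $K$, such that for every $r\le\delta^2$ and all large $\lambda$,
\begin{equation}\label{eq:Carleman}
\lambda^{3/2}\|w\|+\lambda^{1/2}\|\nabla w\|\le C\|Pw\|,\qquad w\in C_c^\infty(Z).
\end{equation}
\end{lem}

\begin{proof}
In this proof the constants are independent of $\delta$, $r$ and $\lambda$. Put $V:=|\nabla\Psi|^2+n^2\Psi_s$. Then $P=P_++P_-$, where
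\[
P_+=-\Delta-\lambda^2V,\qquad P_-=\lambda\,(n^2\partial_s+2\nabla\Psi\cdot\nabla+\Delta\Psi).
\]
Integration by parts gives
\begin{equation}\label{eq:identity}
\begin{split}
\|Pw\|^2={}&\|P_+w\|^2+\|P_-w\|^2+\lambda^3\!\int\!\mathcal Bw^2+4\lambda\!\int\! D^2\Psi(\nabla w,\nabla w)\\
&-\lambda\!\int(\Delta^2\Psi)w^2+2\lambda\!\int(\nabla n^2\cdot\nabla w)\,\partial_sw,
\end{split}
\end{equation}
where
\begin{align*}
\mathcal B&:=n^2V_s+2\nabla\Psi\cdot\nabla V\\
&\phantom{:}=n^4\Psi_{ss}+4n^2\nabla\Psi\cdot\nabla\Psi_s+4D^2\Psi(\nabla\Psi,\nabla\Psi)+2\Psi_s\nabla\Psi\cdot\nabla n^2 .
\end{align*}
In $Z$ we have
\begin{gather*}
\nabla\Psi=\tfrac12\delta\bxi+O(\delta^2),\qquad \nabla\Psi_s=-\tfrac12\delta\bxi+O(\delta^2),\qquad D^2\Psi=\tfrac12\bxi\otimes\bxi+O(\delta),\\
\Psi_s=O(\delta^2),\qquad\Psi_{ss}=\tfrac12\delta^2+O(\delta^3),\qquad V=O(\delta^2).
\end{gather*}
Hence $D^2\Psi\ge-C\delta\,\mathbf I_3$ and
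\[
\mathcal B=c_0\delta^2+O(\delta^3),\qquad c_0:=\tfrac12\big(|\bxi|^2-n(\mathbf 0)^2\big)^2>0 .
\]
In the last term of \eqref{eq:identity} we express $\lambda\partial_sw$ through $P_-w$. That term is then bounded in absolute value by
\[
C\|\nabla w\|\big(\|P_-w\|+\lambda\delta\|\nabla w\|+\lambda\|w\|\big).
\]
For $\lambda\ge1/\delta$ it follows that
\[
\|Pw\|^2\ge\|P_+w\|^2+(c_0\delta^2-C\delta^3-C\lambda^{-1})\lambda^3\|w\|^2-C_1\lambda\delta\|\nabla w\|^2 .
\]
Finally, $\|\nabla w\|^2\le\|P_+w\|\|w\|+C\delta^2\lambda^2\|w\|^2$, so that
\[
(C_1+1)\lambda\delta\|\nabla w\|^2\le\|P_+w\|^2+C(\delta^3+\lambda^{-1})\lambda^3\|w\|^2 .
\]
Combining the last two estimates, and choosing first $\delta$ small and then $\lambda$ large, we obtain \eqref{eq:Carleman}.
\end{proof}

\begin{lem}\label{lem:div}
Let $\delta$ and $r$ be as in Lemma~\ref{lem:Carleman}, and let $Z'\subset Z$ be compact. Suppose that $w\in H^1(Z)$ is supported in $Z'$ and that $Pw=f_0+\nabla\cdot\mathbf f$ with $f_0,\mathbf f\in L^2(Z)$. Then, for all large $\lambda$,
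\[
\lambda^{3/2}\|w\|+\lambda^{1/2}\|\nabla w\|\le C\big(\|f_0\|+\lambda\|\mathbf f\|\big).
\]
\end{lem}

\begin{proof}
Let $V_0:=1+\sup_Z|V|$. Let $z$ be the weak solution of the parabolic equation $(P+V_0\lambda^2)z=\nabla\cdot\mathbf f$ in $Z$, with zero initial and lateral data. Test this equation with $z$. The operator $P_-$ contributes only a nonnegative term at $s=1+r$, and so
\[
\|\nabla z\|+\lambda\|z\|\le2\|\mathbf f\| .
\]
Choose $\chi\in C_c^\infty(Z)$ equal to one near $Z'$, and put $\tilde w:=\chi(w-z)=w-\chi z$. Then
\[
P\tilde w=\chi(f_0+V_0\lambda^2z)-[P,\chi]z,\qquad \|P\tilde w\|\le C(\|f_0\|+\lambda\|\mathbf f\|).
\]
By $L^2$ parabolic regularity, $\partial_s\tilde w$ and $D^2\tilde w$ lie in $L^2(Z)$. Hence \eqref{eq:Carleman} applies to $\tilde w$ by density. The assertion follows from $w=\tilde w+\chi z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arrival}}

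The function $T$ is bounded and lower semicontinuous. Recall that $\bxi$ is a \emph{proximal subgradient} of $T$ at $\by$ if
\[
T(\bx)\ge T(\by)+\bxi\cdot(\bx-\by)-C|\bx-\by|^2\quad\mbox{near }\by .
\]
A lower semicontinuous function on a ball, all of whose proximal subgradients have length at most $L$, is $L$-Lipschitz \cite[Chapter~1, Theorem~7.3]{CLSW}. We may apply this in arbitrarily small balls. It therefore suffices to show that $|\bxi|\le n(\by)$ for every proximal subgradient at every point $\by$.

Suppose instead that $|\bxi|>n(\by)$, and take $\by=\mathbf 0$. Since $\bxi\ne0$ and $T\le t_1$, we have $T(\mathbf 0)<t_1$. Take $K=C+1$, where $C\ge0$ is the constant above, and then take $\delta$ from Lemma~\ref{lem:Carleman}. Translate time so that $T(\mathbf 0)=\delta$. Choose $\delta'>0$ with $\delta+3\delta'<t_1$, and then $r\le\delta^2$ so small that $\overline{B_r}\subset B$ and
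\begin{equation}\label{eq:touch}
T\ge\ell+|\bx|^2,\qquad \delta/2\le\ell\le\delta+\delta'/2\quad\mbox{in }B_r .
\end{equation}

Write $\bU=(\bE,\bH)$. As $\bU$ vanishes in the distant past, $\nabla\cdot(\varepsilon\bE)=0$. So $\bE$ is smooth in $t$ with values in $H^1(B_r)^3$. With the bounded fields $\bm\alpha:=\nabla\log\varepsilon$ and $\bm\beta:=\nabla\log\mu$, the system \eqref{eq:time} gives
\[
n^2\partial_t^2\bE-\Delta\bE=\nabla(\bm\alpha\cdot\bE)+\bm\beta\wedge(\curl\bE).
\]
Let $\zeta(t)$ be smooth, equal to one for $t\le\delta+\delta'$ and to zero for $t\ge\delta+2\delta'$. Define
\[
\bv(s,\bx):=s^{-1/2}\int_\R e^{-\lambda t^2/(4s)}\zeta(t)\bE(t,\bx)\,dt,\qquad (s,\bx)\in Z .
\]
The kernel $s^{-1/2}e^{-\lambda t^2/(4s)}$ is annihilated by $\lambda\partial_s-\partial_t^2$. Hence
\begin{equation}\label{eq:heat}
\lambda n^2\partial_s\bv-\Delta\bv=\nabla(\bm\alpha\cdot\bv)+\bm\beta\wedge(\curl\bv)+\mathbf r,
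\end{equation}
where $\mathbf r$ is the integral of $n^2(2\zeta'\partial_t\bE+\zeta''\bE)$ against the same kernel. Only times $t\ge\delta+\delta'$ contribute to $\mathbf r$. By \eqref{eq:touch}, $\|e^{\lambda\Psi}\mathbf r\|\le Ce^{-c\lambda}$ for some $c>0$. On the support of $\bE$, \eqref{eq:touch} also gives
\begin{equation}\label{eq:gap}
\Psi(s,\bx)-\frac{t^2}{4s}\le-\delta^3(s-1)^2-\frac{|\bx|^4}{4s}.
\end{equation}

Let $\chi\in C_c^\infty(Z)$ equal one near $(1,\mathbf 0)$, and put $\bw:=e^{\lambda\Psi}\chi\bv$. By \eqref{eq:gap}, the $L^2$ norms of $e^{\lambda\Psi}\bv$ and $e^{\lambda\Psi}\nabla\bv$ over $\{\chi\ne1\}$ are exponentially small. After decreasing $c$, we obtain from \eqref{eq:heat}
\[
P\bw=\nabla(\bm\alpha\cdot\bw)+\mathbf f_0,\qquad \|\mathbf f_0\|\le C\big(\lambda\|\bw\|+\|\nabla\bw\|+e^{-c\lambda}\big).
\]
Apply Lemma~\ref{lem:div} to each component. For large $\lambda$ the terms containing $\bw$ are absorbed, and $\|\bw\|\le Ce^{-c\lambda}$.

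We now return to the time domain. Put $c_1:=c/3$ and $\vartheta:=\delta^2/4+c_1$. Since $\Psi(1,\mathbf 0)=\delta^2/4$, there is $r_1>0$ such that $\chi=1$ and $\Psi+c\ge(\vartheta+c_1)/s$ when $|s-1|,|\bx|<r_1$. Fix $\mathbf g\in C_c^\infty(B_{r_1})^3$ and set
\[
G(t):=\zeta(t)\int\bE(t,\bx)\cdot\mathbf g(\bx)\,d\bx,\qquad \mathscr L(z):=\int_0^\infty e^{-zt^2/4}G(t)\,dt .
\]
Then $G\in C_c^\infty(0,\infty)$, and the bound on $\bw$ implies
\[
\int_{|s-1|<r_1}e^{(\vartheta+c_1)\lambda/s}\,|\mathscr L(\lambda/s)|\,ds\le C .
\]
Substituting $z=\lambda/s$, we get $\int_\lambda^{\lambda+1}e^{\vartheta z}|\mathscr L(z)|\,dz\le C\lambda e^{-c_1\lambda}$ for large $\lambda$. So $e^{\vartheta z}\mathscr L(z)$ is integrable on $(0,\infty)$, and therefore
\[
e^{\vartheta k}\int_k^\infty\mathscr L(z)\,dz=\int_0^\infty e^{k(\vartheta-t^2/4)}\,\frac{4G(t)}{t^2}\,dt
\]
is bounded for $k=1,2,\dots$. The part of the last integral with $t^2/4\ge\vartheta$ is clearly bounded.

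If $h$ is continuous on $[0,\vartheta]$ and the sequence $\int_0^\vartheta e^{k\tau}h(\tau)\,d\tau$ is bounded, then $h=0$ \cite[Section~VI.5]{Yos}. With $\tau=\vartheta-t^2/4$, this gives $G(t)=0$ for $t<2\sqrt\vartheta$. Since $\mathbf g$ is arbitrary, $\bE=0$ in $B_{r_1}$ for $t<\min\{2\sqrt\vartheta,\delta+\delta'\}$. By \eqref{eq:time} the same is true of $\bH$. Hence $T(\mathbf 0)>\delta$, which is a contradiction. \qed

\section{Construction of invisible media}\label{sec:construction}

\subsection{Preliminaries}

We call a $C^1$ diffeomorphism $\bF$ of $\R^3$ an \emph{orthogonal deformation} if it is the identity outside a compact set and the columns of $D\bF$ are mutually orthogonal. The first lemma is Baum's lens formula \cite{Bau}.

\begin{lem}\label{lem:lens}
Let $\bF$ be an orthogonal deformation, let $h_j:=|\partial_j\bF|$, and let $\bu:=\bF^{-1}$. Then the medium
\begin{equation}\label{eq:lens}
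\varepsilon=\frac{h_1}{h_2h_3}\circ\bu,\qquad\mu=\frac{h_2}{h_1h_3}\circ\bu,\qquad\sigma=0
\end{equation}
is invisible at all frequencies.
\end{lem}

\begin{proof}
The vectors $\partial_j\bF/h_j$ form a positively oriented orthonormal frame, and $\nabla u_j=(\partial_j\bF/h_j^2)\circ\bu$. This gives \eqref{eq:orth}. Hence, for every $\omega$,
\[
\bE=e^{\ii\omega u_3}\nabla u_1,\qquad\bH=e^{\ii\omega u_3}\nabla u_2
\]
solve \eqref{eq:Maxwell} and equal \eqref{eq:plane} outside a compact set. Likewise, $f(t-u_3)(\nabla u_1,\nabla u_2)$ solves \eqref{eq:time}.
\end{proof}

We obtain orthogonal deformations from the vectorial Ribaucour transformation of the Cartesian coordinates \cite{LM}, in the case of rank two. This formula is known; the new point is the choice of the curves in the next subsection. For completeness we verify it.

Identify $\R^2$ with $\C$, and let $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\gamma_1,\gamma_2,\gamma_3:(-1,1)\to\R^2$ be smooth curves, and let $A\in\R$ and $p\in\R^2$. For $\by\in Q$, let $G(\by)$ be the $3\times2$ matrix whose $j$-th row is $\gamma_j'(y_j)^T$. Set
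\begin{gather*}
a_j(t):=\frac12\int_0^t\det(\gamma_j',\gamma_j''),\qquad a(\by):=A+\sum_{j=1}^3a_j(y_j),\\
\Omega:=\tfrac12G^TG+aJ,\qquad \varphi(\by):=p+\sum_{j=1}^3\gamma_j(y_j).
\end{gather*}
Note that $\det\Omega=\frac14\det(G^TG)+a^2\ge a^2$.

\begin{lem}\label{lem:Ribaucour}
If $a>0$ in $Q$, then the partial derivatives of
\begin{equation}\label{eq:F}
\bF(\by):=\by-G\,\Omega^{-1}\varphi
\end{equation}
are mutually orthogonal in $Q$.
\end{lem}

\begin{proof}
By the definition of $a_j$, we have $\partial_j\Omega=\gamma_j'(\gamma_j'')^T$. With $w:=\Omega^{-1}\varphi$ this gives $\partial_jw=(1-\gamma_j''\cdot w)\,\Omega^{-1}\gamma_j'$. Hence
\begin{equation}\label{eq:DF}
\partial_j\bF=(1-\gamma_j''\cdot w)\,\mathcal R\,\be_j,\qquad \mathcal R:=\mathbf I_3-G\,\Omega^{-1}G^T .
\end{equation}
Since $\Omega+\Omega^T=G^TG$,
\[
\mathcal R^T\mathcal R=\mathbf I_3-G\,\Omega^{-T}(\Omega+\Omega^T-G^TG)\,\Omega^{-1}G^T=\mathbf I_3 .\qedhere
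\]
\end{proof}

\subsection{Rapidly winding spirals}

The quantity $a_j$ is the signed area swept out by $\gamma_j'$. We make it grow so fast at $t=\pm1$ that the correction in \eqref{eq:F} dies out on $\partial Q$. Fix an integer $m\ge2/\eta$. For $|t|<1$ put
\begin{equation}\label{eq:spiral}
q:=\frac1{1-t^2},\qquad\theta:=\exp(q^m),\qquad\rho:=\exp(q^{m+1}),\qquad\gamma:=\rho\,e^{\ii\theta}.
\end{equation}

\begin{prop}\label{prop:spiral}
Let $\gamma_1,\gamma_2,\gamma_3$ be smooth curves which equal $\gamma$ for $3/4\le|t|<1$. There is $A_0$ such that the following holds for $A\ge A_0$ and $|p|\le1$. The map \eqref{eq:F}, extended by the identity outside $Q$, is an orthogonal deformation. It is $C^\infty$ off the closed edges of $Q$, and
\begin{equation}\label{eq:modF}
|D\bF(\by)-D\bF(\by')|\le Cd\,(\log(1/d))^{1+\eta}\quad\mbox{if }d:=|\by-\by'|\le1/e .
\end{equation}
Moreover, $D\bF\to\mathbf I_3$ uniformly as $A\to\infty$.
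\end{prop}

\begin{proof}
\textbf{Part I: Size of the deformation.}
Put
\[
\Lambda:=q^{m+1}\theta,\qquad W:=\rho^2\Lambda^3q^{-m-2},\qquad z:=\gamma'/\gamma=(q^{m+1})'+\ii\theta' .
\]
Then $\theta'=2mt\Lambda$, and $\rho^2\Lambda^2/W=q/\theta\le1$. Direct differentiation gives $|\gamma_j^{(k)}|\le C_k\rho\Lambda^k$ for all $k\ge0$. As $|t|\to1$,
\begin{equation}\label{eq:aprime}
a_j'=\tfrac12\rho^2\big(|z|^2\theta'+\Im(\bar zz')\big)\sim4m^3t^3\rho^2\Lambda^3,\qquad W'\sim4(m+1)t\rho^2\Lambda^3 .
\end{equation}
By l'H\^opital's rule, $a_j/W\to m^3/(m+1)$ at both ends of the interval. In particular, $a_j\ge cW-C$ on $(-1,1)$.

From now on $q,\theta,\rho,\Lambda,W$ are evaluated at $t=\max_j|y_j|$. For large $A$ we obtain $a\ge c(A+W)$ in $Q$. As $\rho$ and $\Lambda$ increase with $|t|$, for every multi-index $\alpha$ we have
\[
|\partial^\alpha\varphi|\le C_\alpha\rho\Lambda^{|\alpha|},\qquad|\partial^\alpha G|\le C_\alpha\rho\Lambda^{|\alpha|+1},\qquad|\partial^\alpha\Omega|\le C_\alpha a\Lambda^{|\alpha|}.
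\]
The last bound uses $\partial_j\Omega=\gamma_j'(\gamma_j'')^T$ and $\rho^2\Lambda^2\le Ca$. Since $\Omega$ is a $2\times2$ matrix with $\det\Omega\ge a^2$, it follows that $|\partial^\alpha\Omega^{-1}|\le C_\alpha\Lambda^{|\alpha|}/a$. Hence
\begin{equation}\label{eq:master}
|\partial^\alpha(\bF-\by)|\le C_\alpha\frac{\rho^2\Lambda^{|\alpha|+1}}{A+W},
\end{equation}
with constants independent of $A$ and $p$. In particular,
\begin{equation}\label{eq:two}
|\bF-\by|+|D\bF-\mathbf I_3|\le Cq\exp(-q^m),\qquad|D^2\bF|\le Cq^{m+2}.
\end{equation}
So the extension of $\bF$ by the identity is $C^1$. By \eqref{eq:master} and \eqref{eq:two}, $D\bF\to\mathbf I_3$ uniformly as $A\to\infty$. For large $A$ the map $\bF$ is thus a diffeomorphism of $\R^3$, and it is an orthogonal deformation by Lemma~\ref{lem:Ribaucour}.

\medskip
\noindent\textbf{Part II: The modulus of continuity.}
Let $N:=\log(1/d)\ge1$, and consider the closed cube $\{\by\in Q;\ q^m\le N\}$. By \eqref{eq:two}, $|D^2\bF|\le CN^{1+2/m}$ in this cube, and $|D\bF-\mathbf I_3|\le CN^{1/m}d$ outside its interior. The segment from $\by$ to $\by'$ meets the cube in at most one subsegment. This proves \eqref{eq:modF}.

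\medskip
\noindent\textbf{Part III: Smoothness across the faces.}
By symmetry, it suffices to work near a point with $y_1=\pm1$ and $|y_2|,|y_3|<1$. We must show that $\bF-\by$ is flat there, that is, all its derivatives tend to zero at the face.

Say that a function is of class $\mathcal G_k$ if each of its derivatives, including the function itself, is $O(\rho^k\Lambda^N)$ for some $N$. Functions in $\mathcal G_{-1}$ are flat, because $\Lambda^N/\rho\to0$ for every $N$. Write $\Omega=\Omega_1+\tilde\Omega$ and $\varphi=\gamma(y_1)+\tilde\varphi$, where
\[
\Omega_1(y_1):=\tfrac12\gamma'(\gamma')^T+a_1J .
\]
Then $\tilde\Omega,\tilde\varphi\in\mathcal G_0$ and $\gamma,\gamma'\in\mathcal G_1$. As in Part I, $\Omega^{-1},\Omega_1^{-1}\in\mathcal G_{-2}$. Thus $w=\Omega^{-1}\varphi\in\mathcal G_{-1}$, and $F_2-y_2$ and $F_3-y_3$ are flat. Furthermore,
\[
w-\Omega_1^{-1}\gamma=\Omega^{-1}\big(\tilde\varphi-\tilde\Omega\,\Omega_1^{-1}\gamma\big)\in\mathcal G_{-2}.
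\]
Up to a flat function, $y_1-F_1=\gamma'\cdot w$ therefore equals
\[
\gamma'\cdot\Omega_1^{-1}\gamma=\frac{\det(\gamma,\gamma')}{a_1}=\frac{\theta'}{\psi},\qquad\psi:=\frac{a_1}{\rho^2}.
\]
Here we used $\Omega_1^TJ\gamma'=a_1\gamma'$. By Part I, $\psi$ is comparable to $\theta^3q^{2m+1}$. By \eqref{eq:aprime},
\[
\psi'=-2(q^{m+1})'\psi+\tfrac12\big(|z|^2\theta'+\Im(\bar zz')\big).
\]
Each derivative of $\theta$ or $z$ is $O(\theta q^N)$ for some $N$. By induction, each derivative of $\psi$ is $O(\theta^3q^N)$ for some $N$. Hence each derivative of $\theta'/\psi$ is $O(\theta^{-2}q^N)$ for some $N$, and so $\theta'/\psi$ is flat.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cube} and \ref{thm:cloak}}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Take $\gamma_1=\gamma_2=\gamma_3=\gamma$, $p=0$ and $A$ large. Define the medium by \eqref{eq:spiral}, \eqref{eq:F} and \eqref{eq:lens}. The map $\bF$ is real-analytic in $Q$ and maps $Q$ onto itself. Lemma~\ref{lem:lens} and Proposition~\ref{prop:spiral} give all the assertions except that $\Sigma$ fills $\overline Q$.

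At $\by=\mathbf 0$ we have $G=0$, $w=3\ii\gamma(0)/A$ and $\gamma''(0)=z'(0)\gamma(0)$. So $\bF(\mathbf 0)=\mathbf 0$, and \eqref{eq:DF} gives
\[
D\bF(\mathbf 0)=h\,\mathbf I_3,\qquad h=1-3\rho(0)^2\theta''(0)/A\ne1 .
\]
Hence $\varepsilon(\mathbf 0)=\mu(\mathbf 0)=1/h\ne1$. By analyticity, $\Sigma=\overline Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cloak}]
Let $\mathscr F$ be the class of orthogonal deformations that satisfy \eqref{eq:modF} and whose inverses are $C^\infty$ outside finitely many segments. It is invariant under the rescaling $\bF_\delta(\by):=\delta\,\bF(\by/\delta)$ and under conjugation by permutations of the coordinates. Let $\mathscr D$ be the set of positive diagonal matrices $L$ such that some $\bF\in\mathscr F$ equals $L\by$ near $\mathbf 0$. We claim that $\mathscr D$ contains every positive diagonal matrix.

In Proposition~\ref{prop:spiral}, choose curves with
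\[
\gamma_1(t)=(t^2/2,0),\qquad\gamma_2(t)=\gamma_3(t)=0\qquad\mbox{for }|t|\le1/2,
\]
and take $p=(0,\kappa)$ with $|\kappa|\le1$. Near $\mathbf 0$,
\[
\Omega=\begin{pmatrix}y_1^2/2&A\\-A&0\end{pmatrix},\qquad\varphi=\begin{pmatrix}y_1^2/2\\ \kappa\end{pmatrix}.
\]
The first component of $\Omega^{-1}\varphi$ is $-\kappa/A$, and so $\bF(\by)=((1+\kappa/A)y_1,y_2,y_3)$. Thus $\mathscr D$ contains all sufficiently small stretchings and compressions along each axis.

Next, $\mathscr D$ is closed under products. Indeed, let $\bF,\tilde\bF\in\mathscr F$ equal $L\by$ and $\tilde L\by$ near $\mathbf 0$. For small $\delta$, the map $\tilde\bF_\delta\circ\bF$ differs from $\bF$ only in a compact subset of an open set where $\bF=L\by$. In that open set its derivative is $(D\tilde\bF_\delta)L$, whose columns are orthogonal because $L$ is diagonal. So this map belongs to $\mathscr F$, and it equals $\tilde LL\by$ near $\mathbf 0$. The claim follows.

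Now take $\bF\in\mathscr F$ corresponding to
\[
L=\mathrm{diag}\big(\sqrt{\varepsilon_1},\ \sqrt{\mu_1},\ 1/\sqrt{\varepsilon_1\mu_1}\big).
\]
The medium \eqref{eq:lens} equals $(\varepsilon_1,\mu_1)$ near $\mathbf 0$. After a dilation, it does so in all of $D$.
\end{proof}

\section{Proof of Proposition~\ref{prop:multipole}}\label{sec:multipole}

Let $r=|\bx|$ and $L=l(l+1)$. For radial $\varepsilon$ and $\mu$, the fields $\bE=r^{-1}w(r)\mathbf T(\hat\bx)$ and $\bH=(\ii\omega\mu)^{-1}\curl\bE$ solve \eqref{eq:Maxwell} for $r>0$ if and only if
\begin{equation}\label{eq:radial}
-\frac d{dr}\Big(\frac1\mu\frac{dw}{dr}\Big)+\frac{Lw}{\mu r^2}=\omega^2\varepsilon w .
\end{equation}
The function $w_0(s)=sj_l(\omega s)$ solves $-w_0''+Ls^{-2}w_0=\omega^2w_0$. We apply a Liouville transformation to it.

Choose $b$ such that $b-1\in C_c^\infty(1,2)$ is nonzero and small in $C^2$. Define $r(s)$ by
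\[
\frac{r'(s)}{r(s)}=\Big(\frac1{s^2}-\frac{b''(s)}{Lb(s)}\Big)^{1/2},\qquad r(s)=s\ \mbox{ for }s\ge2 .
\]
At the radius $r(s)$, set
\[
\varepsilon=\frac{b^2}{r'},\qquad\mu=\frac1{b^2r'},\qquad w=\frac{w_0}b .
\]
Then $\mu^{-1}dw/dr=bw_0'-b'w_0$, and \eqref{eq:radial} follows by one more differentiation.

For $s\le1$ the function $r(s)$ is a constant multiple of $s$. So the medium is constant near the origin, and the fields are smooth there. For $r\ge2$ we have $\varepsilon=\mu=1$ and $\bE=\bE^{\inc}$. The medium does not depend on $\omega$, and it is non-trivial because $\varepsilon/\mu=b^4$. \qed

\begin{thebibliography}{99}

\bibitem{Bau} C.~E. Baum, \emph{A scaling technique for the design of idealized electromagnetic lenses}, Sensor and Simulation Note 64 (1968); Ph.D. thesis, California Institute of Technology, 1969.

\bibitem{BLX} E.~Bl{\aa}sten, H.~Liu and J.~Xiao, \emph{On an electromagnetic problem in a corner and its applications}, Anal. PDE, 14 (2021), 2207--2224.

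\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester, \emph{Corners always scatter}, Comm. Math. Phys., 331 (2014), 725--753.

\bibitem{CN} F.~Cakoni and H.-M. Nguyen, \emph{On the discreteness of transmission eigenvalues for the Maxwell equations}, SIAM J. Math. Anal., 53 (2021), 888--913.

\bibitem{CV} F.~Cakoni and M.~S. Vogelius, \emph{Singularities almost always scatter: regularity results for non-scattering inhomogeneities}, Comm. Pure Appl. Math., 76 (2023), 4022--4047.

\bibitem{CV26} F.~Cakoni and M.~S. Vogelius, \emph{Transmission eigenvalues and non-scattering}, arXiv:2602.06250.

\bibitem{CLSW} F.~H. Clarke, Yu.~S. Ledyaev, R.~J. Stern and P.~R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.

\bibitem{CK} D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{Dar} G.~Darboux, \emph{Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, 2nd ed., Gauthier-Villars, 1910.

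\bibitem{DDFL} H.~Diao, Y.~Dong, X.~Fei and H.~Liu, \emph{Corner nonscattering and sharp material regularity for transparent scatterers}, arXiv:2612.50652.

\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura and D.~Tataru, \emph{Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems}, in Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar XIV, North-Holland, 2002, 329--349.

\bibitem{GKLU} A.~Greenleaf, Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Full-wave invisibility of active devices at all frequencies}, Comm. Math. Phys., 275 (2007), 749--789.

\bibitem{HL} S.~Honda and J.~Lu, \emph{Gel'fand's inverse problem under Ricci curvature bounds}, arXiv:2602.14527.

\bibitem{Kan} Y.~Kannai, \emph{Off diagonal short time asymptotics for fundamental solutions of diffusion equations}, Comm. Partial Differential Equations, 2 (1977), 781--830.

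\bibitem{LV} Y.~Y. Li and M.~Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal., 153 (2000), 91--151.

\bibitem{LX} H.~Liu and J.~Xiao, \emph{On electromagnetic scattering from a penetrable corner}, SIAM J. Math. Anal., 49 (2017), 5207--5241.

\bibitem{LM} Q.~P. Liu and M.~Ma\~nas, \emph{Vectorial Ribaucour transformations for the Lam\'e equations}, arXiv:solv-int/9710014.

\bibitem{LoM} F.~Loran and A.~Mostafazadeh, \emph{Transfer-matrix formulation of the scattering of electromagnetic waves and broadband invisibility in three dimensions}, arXiv:1901.09093.

\bibitem{MM} O.~D. Miller and F.~Monticone, \emph{Fundamental limits in photonics and electromagnetics: a tutorial}, arXiv:2605.24738.

\bibitem{ORS} L.~Oksanen, Rakesh and M.~Salo, \emph{Rigidity in fixed angle inverse scattering for Riemannian metrics}, arXiv:2410.06864.

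\bibitem{OPS} P.~Ola, L.~P\"aiv\"arinta and E.~Somersalo, \emph{An inverse boundary value problem in electrodynamics}, Duke Math. J., 70 (1993), 617--653.

\bibitem{PSS} J.~B. Pendry, D.~Schurig and D.~R. Smith, \emph{Controlling electromagnetic fields}, Science, 312 (2006), 1780--1782.

\bibitem{Phi} T.~G. Philbin, \emph{Making geometrical optics exact}, arXiv:1402.2811.

\bibitem{SS} M.~Salo and H.~Shahgholian, \emph{Free boundary methods and non-scattering phenomena}, Res. Math. Sci., 8 (2021), Paper No.~58.

\bibitem{Tat} D.~Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations, 20 (1995), 855--884.

\bibitem{Web} C.~Weber, \emph{A local compactness theorem for Maxwell's equations}, Math. Methods Appl. Sci., 2 (1980), 12--25.

\bibitem{Yos} K.~Yosida, \emph{Functional Analysis}, 6th ed., Springer, 1980.

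\end{thebibliography}

\end{document}
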